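# Massey products in Pin(2)-monopole Floer homology by erasing $Q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** F. Lin expressed four Massey products in Pin(2)-monopole Floer homology through the Gysin sequence and the $U$-action. We give a short algebraic proof. The class $Q$ vanishes in ordinary monopole Floer homology, so there it can be replaced by the zero chain in any defining system. All higher operations then drop out, and the formulas can be read off.

## 1. The theorem

### Setting

Coefficients are in $\mathbb F=\mathbb F_2$. Let $Y$ be a closed oriented three-manifold with a self-conjugate spin$^c$ structure $\mathfrak s$. Consider the Floer complexes
$$A=\hat C_\bullet(S^3),\qquad C=\hat C_\bullet(Y,\mathfrak s).$$
Write $\tau$ for their involution (Lin's $\jmath$), and put $N=1+\tau$. The ordinary and Pin(2) Floer groups are $HM=H(C)$ and $HS=H(C^\tau)$. We use only the following foundations, which also underlie the statement of the theorem.

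**(a) Operations** [L2]. $A$ is an $\mathcal A_\infty$-algebra and $C$ is an $\mathcal A_\infty$-bimodule over it. The operations commute with $\tau$.

**(b) Coefficient rings** [KM, L1]. Grade $A$ so that the unit has degree $0$. Then
$$H(A)=\mathbb F[[U]],\qquad H(A^\tau)=\mathcal R=\mathbb F[[V]][Q]/(Q^3),$$
where $Q,U,V$ have degrees $-1,-2,-4$. These rings act unitally on $HM$ and $HS$ respectively, and the left and right actions agree.

**(c) The Gysin sequence** [L1]. The inclusion $NC\subset C^\tau$ is a quasi-isomorphism, and the long exact sequence of $0\to C^\tau\to C\xrightarrow{N}NC\to0$ is
$$\cdots\longrightarrow HS\xrightarrow{\ \iota\ }HM\xrightarrow{\ \pi\ }HS\xrightarrow{\ Q\ }HS\longrightarrow\cdots.$$
The same holds for $A$.

The geometric operations in (a) are defined on suitably transverse chains. Lin states and proves his theorem with the convention that they are treated as everywhere defined [L3, Remark 1], and we use the same convention. Classes are homogeneous, and preimages are taken in the relevant degree.

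**Theorem** (Lin [L3, Theorem 2]). *For $x\in HS$, the following are equalities of subsets of $HS$.*

1. *If $Qx=Vx=0$, then $\langle Q,x,V\rangle=\iota^{-1}\,U^2\,\pi^{-1}(x)$.*
2. *If $Qx=0$, then $\langle x,Q,Q^2\rangle=\pi\,U\,\pi^{-1}(x)$.*
3. *If $Q^2x=0$, then $\langle x,Q^2,Q\rangle=\iota^{-1}\,U\,\iota(x)$.*
4. *If $Qx=0$ and $0\in\langle x,Q,Q^2\rangle$, then $\langle x,Q,Q^2,Q\rangle=\iota^{-1}\,U\,\pi^{-1}(x)$.*

The right-hand sides are Lin's operations $\Phi_1,\dots,\Phi_4$, with all choices allowed.

### Previous work and what is new

The only earlier proof I know is Lin's; numbering and comparisons refer to the arXiv version of [L3]. It consists of four separate computations with explicit chains on the critical spheres of $S^3$, chiefly a hemisphere $D^2$, its equator $S^1$, and a point $p$. It uses several facts about that chain model:

- $Q\cdot Q^2$ and $\langle Q,Q^2,Q\rangle$ vanish at chain level;
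- one can arrange $m_2(D^2,p)=0$;
- $m_3(S^1,p,D^2)$ is a collection of points.

The fourfold product requires a long sequence of substitutions involving $m_3$ and $m_4$.

The contribution of this note is a simpler proof. It replaces the four computations by one device and uses none of these chain-level facts. No value of $m_3$ or $m_4$ is computed. The proof also accounts for every defining system, so it gives the exact indeterminacy of the fourfold product.

The device is the classical change of representatives in a Massey product, due to Kraines [Kr] and May [Ma]. See [BT] for the matrix language and [LW] for $\mathcal A_\infty$-algebras. We prove it in full as Lemma 1. The cycle $b+\xi e$ of Lemma 2 and the representative $Nu$ of $Q^2$ are abstract versions of chains in Lin's proof.

## 2. Erasing a boundary

Regard $B=A\oplus C$ as an $\mathcal A_\infty$-algebra in which operations with two or more inputs from $C$ vanish. Write $\partial=m_1$, and write $m_2$ as juxtaposition.

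Strictly upper triangular matrices over $B$, indexed by $0,\dots,n$, again satisfy the $\mathcal A_\infty$ relations, with operations extended as in matrix multiplication. For such a matrix $a$, put $K(a)=\sum_{k\ge1}m_k(a,\dots,a)$. Its entries are sums over increasing paths:
$$K(a)_{ij}=\sum_{i=i_0<\dots<i_k=j}m_k(a_{i_0i_1},\dots,a_{i_{k-1}i_k}).$$

A *defining system* for classes $\alpha_1,\dots,\alpha_n$ is a matrix $a$ such that $a_{i-1,i}$ represents $\alpha_i$ and $K(a)$ vanishes outside the corner $(0,n)$. The entry $a_{ij}$ has degree $|\alpha_{i+1}|+\dots+|\alpha_j|+j-i-1$. It lies in $C$ if the module class is among $\alpha_{i+1},\dots,\alpha_j$, and in $A$ otherwise.

The corner $K(a)_{0n}$ is a cycle, and its class is the *value* of $a$. The one-step path $0\to n$ contributes only the boundary $\partial a_{0n}$, so we ignore it when computing values.

The Massey product in $HS$ is the set of values in $H(C^\tau)$ of the *invariant* defining systems, meaning those with entries in $B^\tau$. For $n=3,4$ this is the definition in [L2, §1]. An invariant system with value $z\in HS$ has value $\iota z$ when regarded as a system in $B$.

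**Lemma 1.** *Let $a$ be a defining system, and let $a_{p-1,p}+\partial e$ be another representative of $\alpha_p$. There is a defining system $a'$ with the same value such that $a'_{ij}=a_{ij}$ unless $i<p\le j$, and*
$$
\begin{aligned}
a'_{p-1,p}&=a_{p-1,p}+\partial e,\\
a'_{p-2,p}&=a_{p-2,p}+a_{p-2,p-1}\,e,\\
a'_{p-1,p+1}&=a_{p-1,p+1}+e\,a_{p,p+1},
\end{aligned}
$$
*whenever these entries exist. Each $a'_{ij}$ depends only on $e$ and the entries of $a$ with indices in $[i,j]$. The same holds within $B^\tau$.*

*Proof.* Let $E$ be the matrix with the single entry $e$ at $(p-1,p)$. Put
$$D(X)=\sum_{k,l\ge0}m_{k+l+1}(\underbrace{a,\dots,a}_k,X,\underbrace{a,\dots,a}_l),\qquad a'=a+D(E).$$
The assertions about the entries follow directly from this formula.

Sum the $\mathcal A_\infty$ relations over all strings $(a,\dots,a,E,a,\dots,a)$. The terms whose inner operation contains $E$ add up to $D(D(E))$. The other terms add up to operations having both $E$ and $K(a)$ among their inputs. These vanish, because $K(a)$ is supported at $(0,n)$ and a path with the step $0\to n$ has no other step. Thus $D(D(E))=0$.

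The matrix $D(E)$ is supported on the steps $i\to j$ with $i<p\le j$, and a path contains at most one such step. Hence
$$K(a')=K(a)+D(D(E))=K(a).\qquad\square$$

If $a_{p-1,p}=\partial e$, the new entry $a'_{p-1,p}$ is zero. We call this *erasing* that entry. Afterwards, every path containing the step $p-1\to p$ contributes zero.

## 3. Lifts

Call $y$ a *lift* of $x$ if $\pi y=x$. Exactness of the Gysin sequence of $S^3$, together with the degrees in (b), gives
$$\iota Q=0,\qquad \iota V=U^2,\qquad \pi^{-1}(Q^2)=\{U\}.$$
In particular, every invariant cycle $q$ representing $Q$ equals $\partial e$ for some $e\in A$ of degree $0$. So $q$ can always be erased in $B$. The next lemma identifies the entries that this creates.

**Lemma 2.** *Let $q=\partial e$ be as above. Let $\xi$ be an invariant cycle in $A$ or $C$, representing a class $x$ with $Qx=0$. As $b$ runs over the invariant chains with $\partial b=\xi q$, the class*
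$$y_b=[\,b+\xi e\,]$$
*runs over exactly the lifts of $x$. The same holds for $[\,b+e\xi\,]$, with $\partial b=q\xi$.*

*Proof.* The connecting map sends $[Ne]$ to $[q]=Q\ne0$, so $[Ne]=1$ by degree. The chain $b+\xi e$ is a cycle, and $N(b+\xi e)=\xi\,Ne$ represents $x$. Adding invariant cycles to $b$ changes $y_b$ by arbitrary elements of $\operatorname{im}\iota=\ker\pi$. The other case is symmetric. $\square$

## 4. Proof of the theorem

Adding an invariant cycle $c$ to $a_{0,n-1}$ changes the value of a system by $[c]\alpha_n$. Adding it to $a_{1n}$ changes the value by $\alpha_1[c]$. So the products in (1), (3) and (4) are unions of cosets of $\operatorname{im}Q=\ker\iota$, and it suffices to determine their images under $\iota$.

Below, $\xi,q,r,v$ denote invariant cycles representing $x,Q,Q^2,V$, and $q=\partial e$.

**(1)** Take an invariant system on $(q,\xi,v)$, with $a_{02}=b$, and erase $q$. Only the path $0\to2\to3$ remains, so the value in $HM$ is
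$$[(b+e\xi)\,v]=U^2[b+e\xi].$$
By Lemma 2, these values form the set $U^2\pi^{-1}(x)$.

**(2)** Choose a cycle $u\in A$ representing $U$, and an invariant chain $b$ with $\partial b=\xi q$. Then $a_{02}=b$ and $a_{13}=eu$ give a defining system on $(\xi,q,u)$ in $B$. Erasing $q$ turns these entries into $b+\xi e$ and $0$, so its value is $Uy_b$.

Now apply $N$ to the last column of the unerased system. The other columns are invariant, and each $K(a)_{i3}$ is linear in the last column. We therefore obtain an invariant system:
$$\text{on }(\xi,q,Nu),\quad\text{with }a_{02}=b,\ \ a_{13}=N(eu),\quad\text{and value }\pi(Uy_b).\tag{$*$}$$
Since $[Nu]=\pi U=Q^2$, this is a system for $\langle x,Q,Q^2\rangle$.

As $b$ varies, the values of $(*)$ form the set $\pi U\pi^{-1}(x)$, by Lemma 2. They also fill a coset of $\operatorname{im}Q^2$, since we may add any invariant cycle to $b$. This coset is the whole Massey product. Indeed, Lemma 1 lets us fix the three representatives, and then $a_{02}$ and $a_{13}$ are determined up to cycles. Any two values thus differ by an element of $HS\cdot Q^2+x\,\mathcal R_{-2}=\operatorname{im}Q^2$.

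**(3)** Take an invariant system on $(\xi,r,q)$ and erase $q$. Only the path $0\to1\to3$ remains, so the value in $HM$ is $[\xi\,(a_{13}+re)]$. By Lemma 2, the class $[a_{13}+re]$ is a lift of $Q^2$, so it is $U$. The value is therefore $U\iota x$.

**(4)** Take an invariant system on $(\xi,q,r,q')$, with $a_{02}=b$, where $q'=\partial e'$ also represents $Q$. Erase $q$ and then $q'$. Only the paths $0\to2\to4$ and $0\to1\to4$ remain, so the value in $HM$ is
$$[(b+\xi e)(a_{24}+re')+\xi c],$$
where $c$ is the new $(1,4)$ entry. As in (3), $[a_{24}+re']=U$.

After the erasures, the equation $K_{14}=0$ says just $\partial c=0$. Since $c\in A$ has degree $-2$, we have $[c]=\varepsilon U$ for some $\varepsilon\in\mathbb F$. By Lemma 1, $\varepsilon$ depends only on $e,e'$ and the entries lying in $A$. The value is thus
$$U(y_b+\varepsilon\,\iota x).\tag{$**$}$$
Since $\pi\iota=0$, the class $y_b+\varepsilon\iota x$ is a lift of $x$. This proves the inclusion $\subset$.

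Conversely, let $y$ be a lift of $x$ with $Uy\in\operatorname{im}\iota$. We build an invariant system whose value in $HM$ is $Uy$. Start with
$$a_{01}=\xi,\qquad a_{12}=a_{34}=q,\qquad a_{23}=Nu,\qquad a_{13}=N(eu).$$
The obstructions to choosing $a_{24}$ and then $a_{14}$ both lie in $\mathcal R_{-3}=0$. Choose these entries and take $e'=e$, which fixes $\varepsilon$. By Lemma 2, choose $a_{02}=b$ with $y_b=y+\varepsilon\iota x$.

The obstruction to choosing $a_{03}$ is the value of the subsystem $(*)$. Using $N(\xi u)=\xi\,Nu$, we find that it equals
$$\pi(Uy_b)=\pi(Uy)+\varepsilon\,Q^2x=0.$$
So the system exists, and by $(**)$ its value in $HM$ is $Uy$. $\square$

## 5. Remarks

**Indeterminacy.** The products in (1), (2) and (3) are cosets of $\operatorname{im}Q+\operatorname{im}V$, $\operatorname{im}Q^2$ and $\operatorname{im}Q$ respectively, as in [L3]. By (3) and (4), the fourfold product is a coset of
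$$\iota^{-1}(U\operatorname{im}\iota)=\bigcup_{|w|=|x|,\ Q^2w=0}\langle w,Q^2,Q\rangle.$$
The description in [L3] of this product as defined up to $\operatorname{im}Q$ should therefore be read with the lift $y$ fixed. The proof covers that reading too. For each lift $y$ with $\pi(Uy)=0$, it constructs a system whose values, as $a_{03}$ alone varies, form exactly the coset $\iota^{-1}(Uy)$ of $\operatorname{im}Q$.

**Variants.** Only (a)–(c) were used, so the proof applies equally to the other two flavours of Floer homology. Part (1) holds with $(V,U^2)$ replaced by $(V^{k+1},U^{2k+2})$. Parts (2)–(4) hold with $(Q^2,U)$ replaced by $(Q^2V^k,U^{2k+1})$. The proofs are the same, because $U^{2k+1}$ is the unique lift of $Q^2V^k$ and $\mathcal R_{-4k-3}=0$.

**Non-formality.** For $Y=S^3$ and $x=Q^2$, part (2) gives $\langle Q^2,Q,Q^2\rangle=\{\pi U^2\}=\{0\}$. Part (4) then gives
$$\langle Q^2,Q,Q^2,Q\rangle=\iota^{-1}(U^2)=\{V\}.$$
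This recovers the non-formality of $A^\tau$, first proved in [L2].

## References

[BT] I. K. Babenko and I. A. Taimanov, *Massey products in symplectic manifolds*, arXiv:math/9911132.

[Kr] D. Kraines, *Massey higher products*, Trans. Amer. Math. Soc. 124 (1966), 431–449.

[KM] P. Kronheimer and T. Mrowka, *Monopoles and three-manifolds*, Cambridge University Press, 2007.

[LW] W. Li and S. Wu, *Massey product and twisted cohomology of A-infinity algebras*, arXiv:0912.1775.

[L1] F. Lin, *A Morse–Bott approach to monopole Floer homology and the Triangulation conjecture*, Mem. Amer. Math. Soc. 255 (2018), no. 1221.

[L2] F. Lin, *Pin(2)-monopole Floer homology, higher compositions and connected sums*, J. Topol. 10 (2017), 921–969; arXiv:1605.03137.

[L3] F. Lin, *Non-formality in Pin(2)-monopole Floer homology*, Quantum Topol. 12 (2021), 309–371; arXiv:1809.01637.

[Ma] J. P. May, *Matric Massey products*, J. Algebra 12 (1969), 533–568.
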